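# A short proof that a fat boundary point carries exactly one Martin point, and that it is minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Song and Vondraček proved, for a large class of symmetric pure-jump Lévy processes, that exactly one Martin boundary point is associated with a point at which an open set is $\kappa$-fat, and that this Martin point is minimal. We give a short proof from the basic properties of Lévy processes. It uses no heat kernel or Green function bounds, no previously known Harnack or boundary Harnack inequality, no oscillation reduction and no Martin representation. It applies to every Greenian open set.

## 1. Introduction

### Setting and theorem

Let $j:(0,\infty)\to(0,\infty)$ be non-increasing, with $j(t)\le c_0\,j(t+1)$ for $t\ge1$. Let $X$ be a purely discontinuous symmetric Lévy process in $\mathbb R^d$, $d\ge1$, whose Lévy density $J$ satisfies
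$$\gamma^{-1}j(|z|)\le J(z)\le\gamma\, j(|z|).$$
Put $\Psi(|\xi|)=\int(1-\cos(\xi\cdot z))\,j(|z|)\,dz$. Assume that, for some $0<\alpha\le\beta<2$ and $a_1,a_2>0$,
$$a_1\lambda^{\alpha}\Psi(t)\le\Psi(\lambda t)\le a_2\lambda^{\beta}\Psi(t),\qquad \lambda,t\ge1. \tag{H}$$
These are exactly the assumptions of [KSV1].

An open set $D$ is *Greenian* if the process killed on leaving $D$ is transient, that is, it spends finite expected time in each compact subset of $D$. This holds if $X$ is transient. It also holds if $D$ is bounded, because a jump longer than $\operatorname{diam}D$ occurs after an exponential time. Let $G$ be the Green function of $D$, fix $x_0\in D$, and put
$$M(x,y)=G(x,y)/G(x_0,y).$$

The Martin compactification $D\cup\partial_MD$ [KW] is a compact metric space containing $D$ as a dense open subset. As $y\to w\in\partial_MD$, the functions $M(\cdot,y)$ converge pointwise to a kernel $M(\cdot,w)$, and distinct boundary points have distinct kernels. For $Q\in\partial D$, let $\partial_M^QD$ be the set of Martin limits of sequences in $D$ that tend to $Q$ in $\mathbb R^d$.

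A function $u:\mathbb R^d\to[0,\infty)$ vanishing off $D$ is *harmonic* if $u(x)=\mathbb E_xu(X_{\tau_U})$ for every open $U\Subset D$ and $x\in U$, where $\tau_U$ is the exit time from $U$. It is *minimal* if every harmonic $g$ with $0\le g\le u$ is a multiple of $u$. A Martin point is minimal if its kernel is a minimal harmonic function.

Finally, $D$ is *$\kappa$-fat at $Q$*, where $0<\kappa<1/2$, if $D\cap B(Q,s)$ contains a ball of radius $\kappa s$ for all small $s>0$.

**Theorem.** *Let $D$ be a Greenian open set that is $\kappa$-fat at $Q\in\partial D$. Then $\lim_{D\ni y\to Q}M(x,y)$ exists for every $x\in D$ and is a minimal harmonic function of $x$. Consequently $\partial_M^QD$ consists of exactly one point, and this point is minimal.*

This contains the main theorem of [KSV1], where $D$ is bounded or $X$ is transient.

### Previous proofs

The proof in [KSV1] follows the route of Bogdan [B] and has three stages.

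1. A boundary Harnack principle is derived from Harnack inequalities and estimates of heat kernels, Green functions and Poisson kernels.
2. An oscillation reduction over many scales shows that the limit exists.
3. The limit is shown to be harmonic. Minimality is then deduced from the Martin representation, the polarity of irregular boundary points and, for unbounded $D$, the decay of the Green function at infinity.

The best later results that I know are those of Juszczyszyn and Kwaśnicki [JK] and of Kim, Song and Vondraček [KSV3]. They treat more general processes and sets, using the oscillation reduction of [BKK] and the boundary Harnack inequalities of [BKuK, KSV2]. They keep the same three stages.

There are also newer approaches to the first stage. Ros-Oton and Serra [RS] give a short proof for stable-like operators, starting from the two halves of the interior Harnack inequality. Cao and Chen [CC] give a very general probabilistic proof by a box method.

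### What is new

The contribution is the proof. It rests on one mean value formula with a bounded kernel (Proposition 3). To obtain it, we run the process until it enters a ball. If it lands too close to the boundary sphere, we try again with a slightly smaller ball.

Oscillation reduction then becomes unnecessary. As noted in [KSV1], that step is hard because subtracting two locally comparable functions may destroy global nonnegativity. We subtract only after the pole has reached $Q$. At that stage the functions are comparable on all of $\mathbb R^d$, and one short argument gives both uniqueness and minimality. Unlike the oscillation reduction in [KSV1], this gives no rate of convergence, but the theorem asserts none.

Several ingredients have known antecedents. All of them are proved here.

- Lemma 1 is known from [BGR].
- Bounding an exit probability by Dynkin's formula and a cutoff is a device used in [SW].
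- Estimate (3) has the form of the boundary Harnack principle at infinity in [KSV2]. There, following [BKuK], the exit law is regularised by a Feynman–Kac functional and Green function bounds.
- Balancing a geometric gain against a polynomial loss is familiar from proofs of Harnack and Carleson estimates, such as [BL].
- The subtraction argument is classical for the Laplacian [An, Ai]. For nonlocal equations in cones, see [CRS].
- Step 2 of Section 4 is a hole-filling argument in the sense of Widman. It plays the role of the growth lemmas in [B, KSV1].

## 2. Preliminaries

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, $j$ and $\gamma$. We write $A\asymp B$ if also $B\lesssim A$. For open $U$ and Borel $f\ge0$, let
$$\tau_U=\inf\{t\ge0:X_t\notin U\},\qquad H_Uf(x)=\mathbb E_x[f(X_{\tau_U});\,\tau_U<\infty].$$
Thus $H_Uf=f$ off $U$. We use only the following standard probabilistic facts [BG, IW, S].

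**(S1) Strong Markov property and quasi-left continuity.** If $V\subset U$, then $H_VH_U=H_U$. If open sets $U_m$ increase to $U$, then $\tau_{U_m}\uparrow\tau_U$ almost surely.

**(S2) Dynkin's formula.** For $\varphi\in C_c^\infty(\mathbb R^d)$,
$$\mathbb E_x\varphi(X_{t\wedge\tau_U})=\varphi(x)+\mathbb E_x\int_0^{t\wedge\tau_U}L\varphi(X_s)\,ds,$$
where $L\varphi(x)=\frac12\int(\varphi(x+z)+\varphi(x-z)-2\varphi(x))J(z)\,dz$.

**(S3) Ikeda–Watanabe formula.** For $x\in U$, the $\mathbb P_x$-law of $X_{\tau_U}$, restricted to $\mathbb R^d\setminus\overline U$, has density $w\mapsto\mathbb E_x\int_0^{\tau_U}J(w-X_t)\,dt$.

**(S4) Green function.** The function $G$ is symmetric and vanishes off $D\times D$. For $x\in D$, $G(x,\cdot)$ is the density of the expected occupation measure before $\tau_D$. If $U\subset D$ is open and $y\notin\overline U$, then $G(\cdot,y)=H_UG(\cdot,y)$.

Fact (S4) holds for any symmetric Lévy process with transition densities. These exist here because (H) makes the characteristic function of $X_t$ integrable.

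We first translate (H) into two properties of $j$. Let
$$h(r)=\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\,j(|z|)\,dz.$$

**Lemma 1.** *If $0<\delta\le1$, then $h(\delta)\lesssim\delta^dj(\delta)$, and $j(t)\lesssim j(t+4\delta)$ for all $t\ge\delta$.*

*Proof.* We have $1-\cos a\le2(1\wedge a^2)$ and $\int_{1\le|\xi|\le2}(1-\cos(\xi\cdot z))\,d\xi\gtrsim1\wedge|z|^2$. Together with (H), these give $h(r)\asymp\Psi(1/r)$ for $r\le1$. Hence, for $\lambda>1$ and $\lambda r\le1$,
$$\int_{|z|\le r/\lambda}\frac{|z|^2}{r^2}j(|z|)\,dz+\int_{|z|\ge\lambda r}j(|z|)\,dz
\le\lambda^{-2}h(r/\lambda)+h(\lambda r)\lesssim(\lambda^{\beta-2}+\lambda^{-\alpha})\,h(r).$$
Fix $\lambda$ so large that the left side is at most $h(r)/2$. The annulus $r/\lambda<|z|<\lambda r$ then contributes at least half of $h(r)$, so $h(r)\lesssim r^dj(r/\lambda)$. Taking $r=2\lambda t$ gives
$$t^dj(t)\lesssim h(t)\le4\lambda^2h(2\lambda t)\lesssim t^dj(2t)$$
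for $t\le1/(2\lambda^2)$. This extends to all $t\le1$, because $h$ and $j$ are positive, finite and monotone.

The first claim follows, and so does $j(t)\lesssim j(2t)$ for $t\le1$. Since also $j(t)\lesssim j(t+1)$ for $t\ge1$, we get $j(t)\lesssim j(t+\delta)$ for $t\ge\delta$. Apply this four times. ∎

By Taylor's formula and the monotonicity of $j$, Lemma 1 gives, for $0<\delta\le1$,
$$|L\varphi|\lesssim\delta^dj(\delta)\qquad\text{if }0\le\varphi\le1\text{ and }|\nabla^2\varphi|\lesssim\delta^{-2}, \tag{1}$$
$$J(w-z)\lesssim J(w'-z)\qquad\text{if }|w-z|\ge\delta,\ \ |w'-w|\le4\delta,\ \ w'\ne z. \tag{2}$$

## 3. A mean value formula

In this section $D$ is any open set, and the origin may be placed anywhere. Write $B_r=B(0,r)$, $D_r=D\setminus\overline B_r$ and $\tau_r=\tau_{D_r}$. For $x\in D_r$, define
$$\omega_r^x(A)=\mathbb P_x(\tau_r<\infty,\ X_{\tau_r}\in A\cap\overline B_r),\qquad p_r(x)=\omega_r^x(\overline B_r).$$
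By (S3) and the positivity of $J$, we have $0<p_r(x)\le1$.

Let $\mathcal F_r$ be the set of Borel functions $f:\mathbb R^d\to[0,\infty]$ that vanish off $D$ and satisfy $f=H_{D_r}f$. Since $X_{\tau_r}\in D^c\cup\overline B_r$ when $\tau_r<\infty$, this equation says that
$$f(x)=\int f\,d\omega_r^x,\qquad x\in D_r.$$
By (S1), $\mathcal F_r\subset\mathcal F_s$ for $r\le s$. By (S4), $G(\cdot,y)\in\mathcal F_r$ if $|y|<r$.

The next lemma says that a fixed fraction of the mass entering a ball lands away from its boundary, where the landing density is bounded.

**Lemma 2.** *Let $0<2\delta\le r\le1$ and $x\in D_r$.*

(a) *On $B_{r-\delta}$, $\ \omega_r^x(dw)\lesssim\delta^{-d}p_r(x)\,dw$.*

(b) *If $|x|\ge r+\delta$, then $\omega_r^x(B_{r-\delta})\gtrsim p_r(x)$.*

(c) *If $|x|\ge2r$, then $\omega_r^x(dw)\gtrsim r^{-d}p_r(x)\,dw$ on $B_r$.*

*Proof.* By (S3), $\omega_r^x$ has density $K(w)=\mathbb E_x\int_0^{\tau_r}J(w-X_t)\,dt$ on $B_r$. By (2),
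$$K(w)\lesssim K(w')\qquad\text{for }w\in B_{r-\delta},\ \ w'\in B_r,\ \ |w-w'|\le4\delta. \tag{$*$}$$

(a) Average $(*)$ over $w'\in B(w,\delta)$.

(b) Choose a smooth $\varphi$ as in (1), equal to $1$ on $\overline B_r$ and to $0$ off $B_{r+\delta}$. We claim that
$$L\varphi(z)\lesssim N(z):=\int_{B_{r-\delta}}J(w-z)\,dw\qquad\text{for }|z|>r.$$

If $|z|<r+2\delta$, the ball of radius $\delta$ centred at $(r-2\delta)z/|z|$ lies in $B_{r-\delta}\cap B(z,5\delta)$. Hence $N(z)\gtrsim\delta^dj(5\delta)\gtrsim\delta^dj(\delta)$, and (1) gives the claim.

If $|z|\ge r+2\delta$, put $a=(r-\delta)/(r+\delta)\ge1/3$. The map $w\mapsto aw$ moves points of $B_{r+\delta}$ by at most $2\delta$. So (2) gives
$$L\varphi(z)\le\int_{B_{r+\delta}}J(w-z)\,dw\lesssim\int_{B_{r+\delta}}J(aw-z)\,dw=a^{-d}N(z).$$

This proves the claim. Since $\varphi(x)=0$, Dynkin's formula yields
$$\mathbb P_x(\tau_r\le t,\ X_{\tau_r}\in\overline B_r)\le\mathbb E_x\varphi(X_{t\wedge\tau_r})\lesssim\mathbb E_x\int_0^{\tau_r}N(X_s)\,ds=\omega_r^x(B_{r-\delta}).$$
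Let $t\to\infty$.

(c) Take $\delta=r/2$, integrate $(*)$ over $w\in B_{r/2}$, and use (b). ∎

**Proposition 3.** *Let $0<r\le1$, $x\in D$ and $|x|\ge2r$. There is a function $k$ on $B_r$, with $0\le k\lesssim r^{-d}p_r(x)$, such that every $f\in\mathcal F_{r/2}$ satisfies*
$$f(x)=\int_{B_r}k(w)f(w)\,dw\ \asymp\ \frac{p_r(x)}{r^d}\int_{B_r}f(w)\,dw. \tag{3}$$

*Proof.* By Lemma 2(b), there is a constant $\theta\in(0,1)$ such that
$$\omega_s^z(\overline B_s\setminus B_{s-\delta})\le\theta\,p_s(z)\qquad\text{if }0<2\delta\le s\le1,\ \ z\in D,\ \ |z|\ge s+\delta.$$
Fix $q\in(\theta^{1/d},1)$ and put
$$s_n=\frac r2(1+q^n),\qquad\delta_n=\frac{s_n-s_{n+1}}2=\frac{(1-q)\,r\,q^n}4.$$
Then $s_0=r$, $s_n>r/2\ge2\delta_n$, and $s_n-\delta_n\ge s_{n+1}+\delta_{n+1}$.

Let $\mu_0$ be the unit mass at $x$. Given a measure $\mu_n$ on $D\cap\{|z|\ge s_n+\delta_n\}$, define
$$\sigma_n=\int\omega_{s_n}^z\,\mu_n(dz),\qquad\nu_n=\sigma_n|_{B_{s_n-\delta_n}},\qquad\mu_{n+1}=\sigma_n|_{D\setminus B_{s_n-\delta_n}}.$$
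Thus $\nu_n$ is the mass that lands well inside the $n$th ball, and $\mu_{n+1}$ is the mass that tries again. The total masses satisfy
$$|\sigma_0|=p_r(x),\qquad|\sigma_{n+1}|\le|\mu_{n+1}|\le\theta|\sigma_n|.$$
By Lemma 2(a),
$$\nu_n(dw)\lesssim\delta_n^{-d}|\sigma_n|\,dw\lesssim(\theta/q^d)^n\,r^{-d}p_r(x)\,dw.$$
Since $\theta<q^d$, the measure $\sum_n\nu_n$ on $B_r$ has a density $k\lesssim r^{-d}p_r(x)$.

Let $f\in\mathcal F_{r/2}$. Then $f\in\mathcal F_{s_n}$ and $f$ vanishes off $D$, so
$$\int f\,d\mu_n=\int f\,d\sigma_n=\int f\,d\nu_n+\int f\,d\mu_{n+1}.$$
If $f$ is bounded, summing over $n$ gives $f(x)=\int_{B_r}kf$, because $|\mu_n|\to0$. A general $f$ is the increasing limit of the bounded functions $H_{D_{r/2}}(f\wedge m)\in\mathcal F_{r/2}$, so the identity holds for it too.

The upper bound in (3) follows from the bound on $k$. The lower bound follows from Lemma 2(c), since $f\in\mathcal F_r$. ∎

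In particular, $M$ is well defined when $D$ is Greenian. Given distinct $x,y\in D$, place the origin at $y$ and apply (3) to $G(\cdot,y)$ with $r$ small. By symmetry, $\int_{B(y,r)}G(w,y)\,dw$ is an expected occupation time, which is positive and finite. Hence $0<G(x,y)<\infty$.

## 4. Proof of the theorem

Place the origin at $Q$, so that $0\notin D$, and put $r_0=1\wedge(|x_0|/2)$. Let $\mathcal K$ be the set of finite-valued functions in $\bigcap_{r>0}\mathcal F_r$. Every member of $\mathcal K$ is harmonic by (S1), because each $U\Subset D$ lies in some $D_r$.

Let $r\le r_0$, and let $f\in\mathcal F_{r/2}$ satisfy $f(x_0)<\infty$. Applying (3) at $x_0$ and at $x$ gives
$$\int_{B_r}f\asymp\frac{r^d f(x_0)}{p_r(x_0)},\qquad f(x)\asymp f(x_0)\,\frac{p_r(x)}{p_r(x_0)}\quad(x\in D,\ |x|\ge2r). \tag{4}$$

### Step 1. At most one $u\in\mathcal K$ has $u(x_0)=1$

Let $u,v$ be two such functions. For members of $\mathcal K$, estimate (4) applies at every $x\in D$ once $r$ is small, and its constants do not depend on $r$. So there is $c>0$ such that
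$$f\ge c\,f(x_0)\,v\quad\text{on }\mathbb R^d,\qquad\text{for all }f\in\mathcal K.$$
Let $t\in[0,1]$ be the largest number with $u\ge tv$. Then $u-tv\in\mathcal K$, so $u-tv\ge c(1-t)v$. The maximality of $t$ forces $t=1$. Thus $u\ge v$, and by symmetry $u=v$.

### Step 2. No mass concentrates at $Q$

Let $y_n\in D$ tend to $0$, and put $u_n=M(\cdot,y_n)$. Then $u_n(x_0)=1$, and for each $r>0$ we have $u_n\in\mathcal F_{r/2}$ for all large $n$. By (4), the non-decreasing function
$$m(r)=\limsup_{n\to\infty}\int_{B_r}u_n,\qquad0<r\le r_0,$$
is finite. We claim that $m(0+)=0$. This is the only place where fatness is used.

For small $s$, put $r=\kappa s/3$ and choose a ball $B(A,3r)\subset D\cap B_s$. Since $0\notin D$, we have $|A|\ge3r$. Let $x\in B(A,r)$ and $V=B(x,r)$. Then $|x|\ge2r$ and $V\subset D_r\cap B_s$.

Apply Dynkin's formula to a bump $\varphi\in C_c^\infty(V)$ as in (1), with $\delta=r$ and $\varphi(x)=1$. Letting $t\to\infty$ gives $1\lesssim r^dj(r)\,\mathbb E_x\tau_V$. By (S3) and repeated use of Lemma 1,
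$$p_r(x)\gtrsim r^dj(2s)\,\mathbb E_x\tau_V\gtrsim\frac{j(6r/\kappa)}{j(r)}\ge c_\kappa>0,$$
where $c_\kappa$ does not depend on $s$.

Now integrate the lower bound in (3) over $x\in B(A,r)\subset B_s\setminus B_r$. For large $n$ we obtain
$$\int_{B_s\setminus B_r}u_n\ge c'\int_{B_r}u_n,$$
with $c'>0$ independent of $s$ and $n$. Hence $m(s)\ge(1+c')\,m(\kappa s/3)$. Letting $s\to0$ gives $m(0+)=0$.

### Step 3. The limit exists and belongs to $\mathcal K$

By (4), outside any fixed ball $B_\rho$ the functions $u_n$ are uniformly bounded for large $n$. Together with Step 2, this shows that $(u_n)$ is uniformly integrable on $B_{r_0}$, after discarding finitely many terms. By the Dunford–Pettis theorem, we may pass to a subsequence that converges weakly in $L^1(B_{r_0})$.

Given $x\in D$, use the identity in (3) with $r=r_0\wedge(|x|/2)$. Since $k$ is bounded, $u_n(x)$ converges to a finite limit $u(x)$. Put $u=0$ off $D$. Then $u(x_0)=1$, and $u_n\to u$ in $L^1(B_{r_0})$ by Vitali's theorem.

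Fix $r\le r_0$ and $x\in D_r$. We may pass to the limit in
$$u_n(x)=\int u_n\,d\omega_r^x.$$
On $B_{r/2}$ we use $L^1$ convergence, since $\omega_r^x$ has a bounded density there by Lemma 2(a). Off $B_{r/2}$ we use bounded convergence. Thus $u\in\mathcal F_r$ for all $r\le r_0$, so $u\in\mathcal K$.

By Step 1, $u$ depends on neither the sequence $(y_n)$ nor the subsequence. Therefore
$$\lim_{D\ni y\to Q}M(x,y)=u(x),\qquad x\in D.$$

### Step 4. The limit is minimal

Let $g\ge0$ be harmonic, and take open sets $V_m\Subset D$ increasing to $D$. For $x\in D_r$,
$$g(x)=H_{D_r\cap V_m}g(x)\ge\mathbb E_x[g(X_{\tau_r});\ \tau_r<\tau_{V_m}].$$
By (S1), the right side increases to $\mathbb E_x[g(X_{\tau_r});\,\tau_r<\tau_D]$. This equals $H_{D_r}g(x)$, because $g$ vanishes off $D$. So $g\ge H_{D_r}g$.

Suppose also that $g\le u$. The same inequality then holds for the harmonic function $u-g$. The two inequalities add up to the equality $u=H_{D_r}u$, so both are equalities. Hence $g\in\mathcal K$. Step 1 now gives
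$$\frac{u+g}{1+g(x_0)}=u,$$
that is, $g=g(x_0)\,u$. So $u$ is minimal.

### Conclusion

By compactness, a sequence in $D$ tending to $Q$ has a subsequence that converges in the Martin compactification. Its limit is not in $D$, because $Q\notin D$. So $\partial_M^QD$ is nonempty. By Step 3, all its points have the kernel $u$, so it consists of exactly one point. By Step 4, this point is minimal. ∎

**Remark.** The same proof works if fatness is replaced by *accessibility* [BKK, KSV3], that is, by $\int_DG(x_0,z)J(z-Q)\,dz=\infty$. Only Step 2 changes. With $Q=0$, facts (S3) and (S1) and estimate (2) give
$$r^{-d}p_r(x_0)\gtrsim\mathbb E_{x_0}\int_0^{\tau_r}J(X_t)\,dt\ \longrightarrow\ \int_DG(x_0,z)J(z)\,dz=\infty\qquad(r\to0).$$
So $m(0+)=0$ follows directly from (4).
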